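\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spinc}{\mathrm{Spin}^{c}}
\newcommand{\Spincm}{\mathrm{Spin}^{c_-}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hs}{\hat{\mathfrak{s}}}
\newcommand{\X}{\hat{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

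\begin{document}
\title[Smooth involutions and nonvanishing]{Smooth involutions and the nonvanishing of $\Pin^-(2)$-monopole invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonvanishing theorem for the $\Pin^-(2)$-monopole, or real Seiberg--Witten, invariants of every smooth involution of a symplectic $4$-manifold which reverses the cohomology class of the symplectic form. There is no condition on the fixed set or on the Betti numbers. The manifold may also have a weakly convex boundary, on which the involution is anti-contact. As a consequence, such an involution has no isolated fixed points, and its fixed surface $F$ satisfies the Lagrangian relation $F\cdot F=-\chi(F)$. If the manifold is closed and $F$ is orientable or connected, then the involution is anti-linear for an almost complex structure.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

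Taubes' nonvanishing theorem \cite{T1} has a counterpart for symplectic $4$-manifolds $(X,\omega)$ with an involution $\iota$ such that $\iota^*\omega=-\omega$. Nakamura \cite[Theorem 1.1]{N3} showed that the $\Pin^-(2)$-monopole invariant \cite{N1,N2} of the canonical $\Spincm$ structure on $X/\iota$ is $\pm1$. He assumed that $X$ is closed, that $\iota$ is free, that $b_+^\ell\geq2$, and that two conditions on mod $2$ cohomology hold. Versions which allow fixed points were obtained by Gayet \cite{Gayet} and by Jo and Tagliente \cite{JT}; see also Tian--Wang \cite{TW} and Baraglia \cite{Bar}.

In this paper we show that nonvanishing requires no compatibility between $\iota$ and $\omega$ beyond a cohomological one. We also extend it to symplectic fillings of contact $3$-manifolds. In this generality $\iota$ is not known in advance to reverse any almost complex structure. The existence of a suitable $\Spincm$ structure and the vanishing of the dimension of its moduli space are therefore part of what has to be proved, and they restrict the fixed set.

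We use the following conventions. The manifold $X$ is compact, connected and oriented, and $\iota$ is an orientation-preserving smooth involution. If $\partial X\neq\emptyset$, then $\partial X$ carries a positive cooriented contact structure $\xi$, and $\iota$ is \emph{anti-contact} there: it preserves $\xi$ and reverses its coorientation. Symplectic forms induce the given orientation and are positive on $\xi$.

Let $F$ be the union of the $2$-dimensional components of the fixed set. It need not be orientable, and $\partial F$ is a Legendrian link. We write $F\cdot F\in\Z$ for its normal Euler number relative to the contact framing of $\partial F$. For closed $X$, let $b_+^\ell$ be the dimension of the $(-1)$-eigenspace of $\iota^*$ on $H^+(X;\R)$.

For a $\Spinc$ structure $\s$, put $\s^\iota=\overline{\iota^*\s}$. A \emph{real structure} $\hs$ on $\s$ is an anti-linear involutive lift of $\iota$ to the spinors, up to gauge equivalence (\S\ref{subsec:lifts}). These form a finite set $\mathcal R(\s)$, which may be empty. Let $d(\s)$ and $d(\hs)$ be the virtual dimensions of the ordinary and the real moduli spaces. When $d(\hs)=0$, the number of real solutions is an invariant $\SW^{\Pin}(\hs)\in\Z_2$. For a free involution of a closed manifold, $\hs$ is a $\Spincm$ structure on $X\to X/\iota$, and this is its $\Pin^-(2)$-monopole invariant.

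\begin{Theorem}\label{thm:main}
Let $\omega$ be a symplectic form on $X$ with canonical $\Spinc$ structure $\s_\omega$. Suppose that $\iota^*[\omega]=-[\omega]$ in $H^2(X;\R)$. Then the following hold.
\begin{enumerate}
\item $\s_\omega$ admits a real structure, and $d(\hs)=0$ for every $\hs\in\mathcal R(\s_\omega)$.
\item $\displaystyle\sum_{\hs\in\mathcal R(\s_\omega)}\SW^{\Pin}(\hs)=1$ in $\Z_2$.
\item $\iota$ has no isolated fixed points, and $F\cdot F=-\chi(F)$.
\end{enumerate}
The same is true under the weaker assumption that $\s_\omega^\iota=\s_\omega$ and, if $X$ is closed, $b_+^\ell\geq1$.
\end{Theorem}

If $X$ is closed and $b_+^\ell=1$, all terms in (2) are computed in the same chamber. Either chamber may be used when $b_+(X)>1$, and we use Taubes' chamber when $b_+(X)=1$.

\begin{Remark}
The weaker assumption is necessary for the invariants in (2) to be defined. In this sense the theorem covers all smooth involutions. When an integer-valued refinement exists, (2) says that one of its values is odd, and here ``odd'' cannot be replaced by ``$\pm1$''. Indeed, Jo and Tagliente \cite[Theorems 1.5 and 1.6, Remark 1.7]{JT} construct involutions of projective surfaces which reverse a K\"ahler class and for which no invariant is $\pm1$.
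\end{Remark}

Theorem \ref{thm:main} rests on a comparison which involves no symplectic form.

\begin{Theorem}\label{thm:compare}
Suppose that $\partial X\neq\emptyset$ or $b_+^\ell\geq1$. Let $\s$ satisfy $\s^\iota=\s$ and $d(\s)=0$. If $\iota$ has no isolated fixed points and $F\cdot F=-\chi(F)$, then $d(\hs)=0$ for all $\hs\in\mathcal R(\s)$, and
\[
\SW(\s)\equiv\sum_{\hs\in\mathcal R(\s)}\SW^{\Pin}(\hs)\pmod 2 .
\]
In every other case $\SW(\s)$ is even.
\end{Theorem}

Congruences of this kind for closed manifolds were found by Tian and Wang \cite{TW} when $\iota$ reverses an almost complex structure, and by Nakamura \cite[Theorem 2.22]{N2} when $\iota$ is free and $b_1(X)=0$. The closest earlier work is the localization formula of Baraglia \cite[Theorems 1.7 and 1.8]{Bar}, whose use of equivariant cohomology we follow. His formula applies to closed $X$ on which a real $\Spinc$ structure is given. It requires either that $b_1(X)=0$, or that $\iota$ is not free and acts trivially on $H^1(X;\R)$. In those cases it already shows that an odd ordinary invariant forces some real invariant to be nonzero. The equality $d(\hs)=0$ is still a hypothesis in \cite[Definition 1.1(3)]{Bar} and \cite[Corollary 1.3]{JT}, although for $b_1(X)=0$ it can be extracted from \cite[Theorems 1.5 and 1.7]{Bar}.

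The observation which handles all cases at once is that the virtual normal bundle of the real moduli space is stably its tangent bundle. The localization formula then computes a top-dimensional dual Stiefel--Whitney number, which vanishes in positive dimension by Whitney's embedding theorem.

The canonical $\Spincm$ structure of \cite{N3} is constructed from an almost complex structure which anticommutes with $\iota$. We recover such an almost complex structure in the following cases.

\begin{Theorem}\label{thm:ac}
Let $(X,\omega)$ be closed, and suppose that $\iota^*[\omega]=-[\omega]$. Assume one of the following:
\begin{enumerate}
\item[(a)] $F$ is empty or orientable;
\item[(b)] $F$ is connected;
\item[(c)] $b_+(X)=1$ and $H_1(X;\Z)=0$.
\end{enumerate}
Then $C\cdot C=-\chi(C)$ for each component $C$ of $F$. Moreover, $\s_\omega$ is the canonical $\Spinc$ structure of an almost complex structure $J$ such that $\iota_*J=-J\iota_*$.
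\end{Theorem}

Condition (a) is automatic if $X$ is spin and $H_1(X;\Z_2)=0$ \cite{Ed}. We do not know whether the conditions (a)--(c) can be dropped altogether. Applications to surfaces of general type, double branched covers and exact fillings are given in \S\ref{sec:examples}.

\section{Real structures on $\Spinc$ structures}\label{sec:real}

\subsection{The Seiberg--Witten equations}\label{subsec:sw}
If $X$ is closed, put $X^+=X$. Otherwise we work in the setting of Kronheimer and Mrowka \cite{KM2}. By averaging, choose a contact form $\theta$ with $\iota^*\theta=-\theta$ and an $\iota$-invariant conformal structure on $\xi$. These determine an almost K\"ahler structure on the cone $[1,\infty)\times\partial X$, with symplectic form $\omega_0=\frac12d(t^2\theta)$. Let $X^+$ be the union of $X$ and this cone. The involution extends over the cone as an isometry which reverses $\omega_0$. In both cases we fix an invariant metric on $X^+$, equal to the almost K\"ahler metric on the cone.

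The cone has a canonical $\Spinc$ structure with spinor bundle $\Lambda^{0,*}$. It also has a canonical configuration $(A_0,\Phi_0)$, where $\Phi_0=1$ and $|\nabla_{A_0}\Phi_0|\to0$ at infinity. A $\Spinc$ structure on $X$ is always understood to be identified with the canonical one over the cone. Thus the $\Spinc$ structures form a torsor over $H^2(X,\partial X;\Z)$.

Let $W^\pm$ be the spinor bundles of $\s$, and let $\rho$ be the Clifford multiplication. For a $\Spinc$ connection $A$ with determinant connection $A^t$ and a section $\Phi$ of $W^+$, the equations are
\begin{equation}\label{eq:sw}
\tfrac12\rho(F_{A^t}^+)-(\Phi\Phi^*)_0=\rho(\eta),\qquad D_A\Phi=0 .
\end{equation}
On the cone, $(A,\Phi)-(A_0,\Phi_0)$ lies in $L^2_k$ for a fixed large $k$, and the elements $u$ of the gauge group $\G$ satisfy $u-1\in L^2_{k+1}$. The form $\eta\in i\Omega^+$ differs by an exponentially decaying term from the one for which $(A_0,\Phi_0)$ is a solution. Let $\B^*$ be the space of gauge classes of irreducible configurations.

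The moduli space $\M(\s)$ is compact. Its deformation operator
\begin{multline}\label{eq:D}
\D_{A,\Phi}(a,\phi)=\bigl(d^*a-i\operatorname{Re}\langle i\Phi,\phi\rangle,\\
\rho(d^+a)-(\Phi\phi^*+\phi\Phi^*)_0,\ D_A\phi+\rho(a)\Phi\bigr)
\end{multline}
is Fredholm for every configuration. The index $d(\s)$ is the Euler number of $W^+$ relative to $\Phi_0$. For $\partial X\neq\emptyset$ these facts are proved in \cite[\S\S2--3]{KM2}, and in that case there are no reducibles.

\begin{Theorem}[Taubes \cite{T1,T2}, Kronheimer--Mrowka {\cite[Theorem 1.1]{KM2}}]\label{thm:taubes}
Let $\omega$ be a symplectic form on $X$. Then $d(\s_\omega)=0$ and $\SW(\s_\omega)=\pm1$. If $e\in H^2(X,\partial X;\Z)$ and $\SW(\s_\omega+e)\neq0$, then $e\cdot[\omega]\geq0$, with equality only for $e=0$.
\end{Theorem}

If $X$ is closed and $b_+(X)=1$, this holds in Taubes' chamber. That chamber depends only on the component of the positive cone which contains $[\omega]$; see \cite{Sal}.

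\subsection{Anti-linear lifts}\label{subsec:lifts}
On the cone, $I_0\alpha=\overline{\iota^*\alpha}$ is an anti-linear involution of $\Lambda^{0,*}$ which fixes $(A_0,\Phi_0)$. The condition $\s^\iota=\s$ means that there is an anti-linear isometry $T$ of $W^\pm$ which covers $\iota$, is compatible with Clifford multiplication by real vectors, and equals $I_0$ on the cone. Then $T$ normalizes $\G$, and $T^2\in\G$.

\begin{Definition}
A \emph{real structure} on $\s$ is a $\G$-conjugacy class $\hs$ of smooth elements $I\in\G T$ such that $I^2=1$.
\end{Definition}

If $I^2=1$, then $(uI)^2=1$ exactly when $\iota^*u=u$. Also $vIv^{-1}=(v\,\iota^*v)I$. Therefore the class of $uI$ depends only on the homotopy class of the invariant map $u$, and it is unchanged when $u$ is multiplied by the square of an invariant map. It follows that $\mathcal R(\s)$ is finite.

Near infinity we can write $I=e^fI_0$ with $f$ small and invariant. After conjugating by a cut-off of $e^{-f/2}$, we may assume that $I=I_0$ outside a compact set.

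From now on $\iota^*\eta=-\eta$, so that $T$ preserves the solutions of \eqref{eq:sw}. Since $T^2\in\G$, it induces a smooth involution $\kappa$ of $\B^*$, whether or not a real structure exists. For $\hs=[I]$, let $\M(\hs)$ be the space of $I$-invariant solutions modulo the gauge transformations which commute with $I$.

\begin{Proposition}\label{prop:fixed}
Suppose that $\s^\iota=\s$, and that $\partial X\neq\emptyset$ or $b_+^\ell\geq1$. For generic $\eta$ with $\iota^*\eta=-\eta$, the space $\M(\s)$ contains no reducibles,
\[
\M(\s)^\kappa=\coprod_{\hs\in\mathcal R(\s)}\M(\hs),
\]
and each $\M(\hs)$ is a transversely cut out closed manifold.
\end{Proposition}

\begin{proof}
For closed $X$, reducibles occur for only one value of the harmonic part of $\eta$. We can avoid this value because $b_+^\ell\geq1$.

Let $x$ be a smooth solution whose class is fixed by $\kappa$. The stabilizer of $x$ in $\G$ is trivial, so a unique $I\in\G T$ fixes $x$. It is smooth because it preserves a smooth connection. Since $I^2\in\G$ fixes $x$, we have $I^2=1$. Replacing $x$ by $ux$ replaces $I$ by $uIu^{-1}$. This proves the decomposition.

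When $\eta$ is included as a variable, the linearization of \eqref{eq:sw} at an irreducible solution is surjective. At $x$ it is $I$-equivariant, so it remains surjective on the invariant parts. The last assertion follows from the Sard--Smale theorem.
\end{proof}

If $d(\hs)=0$, we put $\SW^{\Pin}(\hs)=\#\M(\hs)$ mod $2$. The usual cobordism argument, applied to paths of invariant data, shows that this is independent of the choices, apart from the chamber when $X$ is closed and $b_+^\ell=1$.

\subsection{Real spinors along the fixed set}
For a union $C$ of components of $F$, put
\[
n(C)=\tfrac12\bigl(\chi(C)+C\cdot C\bigr).
\]
Given a real structure $I$, let $W_\R\to F$ be the plane bundle of $I$-fixed vectors in $W^+|_F$.

\begin{Lemma}\label{lem:euler}
If a real structure exists, then $\iota$ has no isolated fixed points. The bundle $W_\R$ has the orientation character of $F$. Its Euler number on a component $C$, relative to $\Phi_0$, is $n(C)$. In particular, $n(C)\in\Z$.
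\end{Lemma}

\begin{proof}
(For the first assertion, {\it cf.}\ \cite[Remark 2.3]{Bar}.) At an isolated fixed point, $\iota_*=-1$ acts trivially on $\Lambda^+$. Hence $I$ commutes with $\rho(\Lambda^+)=\mathfrak{su}(2)$. An anti-linear isometry of $\C^2$ with this property has square $-1$, which is a contradiction.

Let $\nu$ be the normal bundle of $F$, and let $L$ be the $(-1)$-eigenbundle of $\iota$ on $\Lambda^+|_F$. A local orientation of $F$ makes $TF$ and $\nu$ complex lines. The map $(v,w)\mapsto(v\wedge w)^+$ then identifies $TF\otimes_\C\nu$ with $L$. Along $\partial F$ it takes the outward normal and the Reeb vector to a positive multiple of $\omega_0$. Thus the Euler number of $L|_C$ relative to $\omega_0$ is $\chi(C)+C\cdot C$.

In an orthonormal basis of $W_\R$, the space $\rho(iL)$ consists of the real symmetric traceless matrices. The map $\phi\mapsto(\phi\phi^*)_0$ from $W_\R$ to this space doubles angles, and it takes $\Phi_0$ to a multiple of $\rho(i\omega_0)$. The remaining assertions follow.
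\end{proof}

\begin{Lemma}\label{lem:section}
Let $I$ be a real structure on $\s$, and suppose that $n(C)=0$ for every component $C$ of $F$. Then $d(\s)$ is even. If $d(\s)=0$, there is an $I$-invariant unit section of $W^+$ which equals $\Phi_0$ near infinity.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:euler}, $W_\R$ has a nowhere zero section which equals $\Phi_0$ near infinity. By extending and averaging, we obtain a nowhere zero invariant section on a neighborhood of $F$ and of the end. The involution acts freely on the complement of this neighborhood, and the quotient is a connected oriented $4$-manifold. Anti-linear isomorphisms of $\C^2$ preserve orientation, so $W^+/I$ is an oriented $\R^4$-bundle on the quotient. Its relative Euler number is $d(\s)/2$, and this is the only obstruction to extending the section without zeros.
\end{proof}

\subsection{The index bundles}
At an $I$-invariant configuration, the operator \eqref{eq:D} commutes with $I$, which acts on imaginary forms by $-\iota^*$. Let $\D^\pm$ be its restrictions to the $(\pm1)$-eigenspaces. The index of $\D^+$ is $d(\hs)$. These operators define index bundles $\Ind\D^\pm\in KO(\M(\hs))$.

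We use the excision principle \cite[\S7.1]{DK}. Suppose that two manifolds carry Fredholm elliptic operators which agree near a common compact separating hypersurface. If the pieces on one side are exchanged, then the sum of the indices is unchanged. This also holds for compact families of real operators and in the presence of an involution, since the cut-off functions can be chosen invariant and independent of the parameter.

\begin{Proposition}\label{prop:stable}
$w(\Ind\D^+)=w(\Ind\D^-)$ in $H^*(\M(\hs);\Z_2)$.
\end{Proposition}

\begin{proof}
Let $X$ be closed. The homotopy $\D_{A,r\Phi}$, $0\leq r\leq1$, is gauge equivariant and commutes with $I$. At $r=0$ the operator is the sum of $D_A$ and a constant operator on forms. The constant operator contributes trivial bundles. Multiplication by $i$ exchanges the two eigenspaces of the anti-linear map $I$ on spinors, and it commutes with $D_A$ and with the gauge group. Thus the two Dirac index bundles are isomorphic.

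Now let $\partial X\neq\emptyset$. By compactness there is a $t_0$ such that $\langle\Phi,\Phi_0\rangle$ has no zeros on $\{t\geq t_0\}$ for all $[A,\Phi]\in\M(\hs)$. On this region choose the gauge in which $\langle\Phi,\Phi_0\rangle>0$. This identifies the universal spinor bundle over $\M(\hs)\times\{t\geq t_0\}$ with the canonical one, equivariantly.

By a linear homotopy, deform the family to one of the form $(A',\beta\Phi_0)$. Here $A'=A_0$ for $t\geq t_0+1$, and $\beta$ is a function of $t$ which vanishes on $X'=X\cup\{t\leq t_0+2\}$ and equals $1$ near infinity. The operators change by terms of order zero which decay at infinity, so they remain Fredholm.

The new family is constant for $t\geq t_0+1$, and its spinor is zero on $X'$. The real $\Spinc$ structure extends to the double of $X'$. Extend the family from $X'$ to the double by constant data with zero spinor. By excision, the index bundles on $X^+$ and on the double differ by the indices of constant families. On the double the first paragraph applies.
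\end{proof}

\begin{Proposition}\label{prop:dim}
For every real structure, $2d(\hs)=d(\s)+n(F)$.
\end{Proposition}

\begin{proof}
The number $2d(\hs)-d(\s)$ is the trace of $I$ on the index of $\D$. If $X$ is closed, we may take $\Phi=0$, and the Dirac part then has trace zero. The Lefschetz formula and the $G$-signature theorem \cite{AS} give
\begin{equation}\label{eq:trace}
2d(\hs)-d(\s)=1-\tr(\iota^*|H^1)+\tr(\iota^*|H^+)=n(F).
\end{equation}

Let $\partial X\neq\emptyset$, and put $\epsilon=2d(\hs)-d(\s)-n(F)$. By excision and the closed case, $\epsilon$ is unchanged by an equivariant connected sum, at a point of $F$, with a closed manifold carrying a real $\Spinc$ structure. It is also unchanged by adding two closed summands which are exchanged by the involution.

Consider two involutions of $S^2\times S^2$: the product of two reflections, and the exchange of the factors. Each lifts to the spin structure with order $4$. Composing the lift with the quaternionic structure gives a real structure. Summing with these involutions at a point of $C$ changes $n(C)$ by $-1$ and $+1$, respectively. We may therefore assume that $n(C)=0$ for all components $C$.

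Then $d(\s)$ is even by Lemma \ref{lem:section}. A pair of spin summands $S^1\times S^3$ raises $d(\s)$ by $2$, and a pair of spin summands $S^2\times S^2$ lowers it by $2$. So we may also assume that $d(\s)=0$.

Take a unit section $\Phi$ as in Lemma \ref{lem:section}, and an invariant connection $A$ equal to $A_0$ near infinity. Identify $i\Lambda^1$ with $W^-$ by $a\mapsto\psi=\rho(a)\Phi$. Identify the first two factors of the target of \eqref{eq:D} with $W^+$ by $(f,h)\mapsto(f+h)\Phi$. Both identifications commute with $I$. We have
\begin{gather*}
D_A(\rho(a)\Phi)=(d^*a+\rho(d^+a))\Phi+O(|a||\nabla_A\Phi|),\\
\bigl(i\operatorname{Re}\langle i\Phi,\phi\rangle+(\Phi\phi^*+\phi\Phi^*)_0\bigr)\Phi=\phi .
\end{gather*}
Since $\nabla_A\Phi$ decays, $\D_{A,\Phi}\colon L^2_1\to L^2$ differs by a compact operator from
\[
(\phi,\psi)\longmapsto(D_A\psi-\phi,\ D_A\phi+\psi).
\]
This operator is self-adjoint with square $D_A^2+1$, so it is invertible. Hence the equivariant index vanishes, and $\epsilon=0$.
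\end{proof}

\section{Comparison with the Seiberg--Witten invariants}\label{sec:compare}

This section contains the proof of Theorem \ref{thm:compare}. All cohomology groups have $\Z_2$ coefficients, and we write $H^*(B\Z_2)=\Z_2[z]$.

We recall the localization formula (see \cite{AP}, and {\it cf.}\ \cite{KS}). Let $P$ be a closed manifold with a smooth involution, and let $N$ be the normal bundle of the fixed set. Then for $\alpha\in H^*_{\Z_2}(P)$,
\begin{equation}\label{eq:loc}
\int_P\alpha=\int_{P^{\Z_2}}\frac{\alpha}{\sum_jw_j(N)z^{\operatorname{rank}N-j}}
\qquad\text{in }\Z_2[z,z^{-1}].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Choose $\eta$ as in Proposition \ref{prop:fixed}, and put $\M=\M(\s)$ and $S=\M^\kappa$. If $S\neq\emptyset$, then $\iota$ has no isolated fixed points by Lemma \ref{lem:euler}. In that case Proposition \ref{prop:dim} shows that every component of $S$ has dimension $\delta=n(F)/2$.

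The space $\M$ itself need not be regular, so we first construct a finite-dimensional model of it. It is the zero set of a Fredholm section $s$ of a Hilbert bundle $\mathcal E\to\B^*$. The map $T$ lifts $\kappa$ to an involution of $\mathcal E$, and $s$ is equivariant.

Choose finitely many smooth sections of $\mathcal E$ which span the cokernel of $ds$ at every point of the compact set $\M$, and add their images under the involution. We obtain a finite-dimensional representation $V=V^+\oplus V^-$ of $\Z_2$ and an equivariant bundle map $\sigma\colon\B^*\times V\to\mathcal E$. Near $\M\times\{0\}$, the equation
\[
s(x)+\sigma(x,v)=0
\]
cuts out a smooth $\Z_2$-manifold $U$ with $\dim U=\dim V$. The projection $f\colon U\to V$ is equivariant, and $f^{-1}(0)=\M$.

The local degree of $f$ over $0$ is $\SW(\s)$ mod $2$. Indeed, Fredholm maps are locally proper. Hence the preimage of a small regular value is cobordant, within a neighborhood of $\M$, to the moduli space of a generic non-invariant perturbation close to $\eta$.

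Along $\M$, the equivariant index bundle of $\D$ is $TU-V$. Since the real moduli spaces are regular, $f\colon U^{\Z_2}\to V^+$ is transverse to $0$, and its zero set is $S$. Let $N$ be the normal bundle of $U^{\Z_2}$ in $U$. Taking eigenspaces over $S$, we find
\[
\Ind\D^+=TS,\qquad \Ind\D^-=N-V^-,\qquad \operatorname{rank}N=\dim V^--\delta .
\]
By Proposition \ref{prop:stable}, $w(N|_S)=w(TS)$.

Let $P$ be the double of a compact invariant codimension zero submanifold of $U$ which contains $\M$ in its interior. Pull back the equivariant Thom class of $V$ by $f$. The result lies in $H^*_{\Z_2}(U,U\setminus\M)$, so by excision it defines a class $\alpha\in H^{\dim P}_{\Z_2}(P)$. The integral of $\alpha$ is the local degree of $f$. Its restriction to $P^{\Z_2}$ is $z^{\dim V^-}$ times the Poincar\'e dual of $S$. Thus \eqref{eq:loc} gives
\begin{equation}\label{eq:wbar}
\SW(\s)\equiv\langle\bar w_\delta(TS),[S]\rangle\pmod2,
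\end{equation}
where $\bar w=w^{-1}$, and where the right hand side is zero if $S$ is empty.

If $\iota$ has an isolated fixed point, or if $n(F)<0$, then $S$ is empty. Suppose that $S\neq\emptyset$ and $\delta>0$. By Whitney's theorem, $S$ embeds in $\R^{2\delta}$, and $\bar w_\delta(TS)$ is the top Stiefel--Whitney class of the normal bundle of this embedding. That class vanishes \cite[Corollary 11.4]{MS}. In all these cases $\SW(\s)$ is even.

In the remaining case there are no isolated fixed points and $n(F)=0$. Then every $d(\hs)$ is zero, and the right hand side of \eqref{eq:wbar} counts the points of $S$. The formula now follows from Proposition \ref{prop:fixed}.
\end{proof}

\section{Symplectic $4$-manifolds with involutions}\label{sec:symplectic}

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\iota^*[\omega]=-[\omega]$ implies the weaker assumption. We use the well-known argument for cohomologous symplectic forms ({\it cf.}\ \cite{Sal}). The form $\omega'=-\iota^*\omega$ is symplectic, induces the given orientation, and is positive on $\xi$. It is cohomologous to $\omega$, and $\s_{\omega'}=\s_\omega^\iota$.

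Write $\s_{\omega'}=\s_\omega+e$. Theorem \ref{thm:taubes}, applied to both forms, gives $e\cdot[\omega]\geq0$ and $-e\cdot[\omega]\geq0$. Hence $e=0$ and $\s_\omega^\iota=\s_\omega$. If $X$ is closed, then $b_+^\ell\geq1$ because $[\omega]^2>0$.

Under the weaker assumption, Theorem \ref{thm:compare} applies to $\s_\omega$. Since $\SW(\s_\omega)$ is odd, we are in its first case. This proves (3) and (2), and it shows that every $d(\hs)$ is zero. Finally, (2) implies that $\mathcal R(\s_\omega)\neq\emptyset$.
\end{proof}

\subsection{Almost complex structures}
In this subsection $(X,\omega)$ is closed and $\iota^*[\omega]=-[\omega]$. Let $K=-c_1(\s_\omega)$, so that $\iota^*K=-K$. By Theorem \ref{thm:main}, the quotient $\X=X/\iota$ is a manifold, and $X\to\X$ is a double cover branched along $F$. We know that $n(F)=0$, and we want the same equality for each component. We begin by applying Theorem \ref{thm:main} to a covering space.

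\begin{Lemma}\label{lem:cover}
Let $F'$ be a union of components of $F$ such that $[F']=0$ in $H_2(\X;\Z_2)$. Then $n(F')=0$.
\end{Lemma}

\begin{proof}
We may assume that $F'$ is neither empty nor all of $F$. Let $\lambda\colon H_1(\X\setminus F)\to\Z_2$ be the character which defines $X$. By hypothesis there is a character $\lambda'$ which is $1$ on the meridians of $F'$ and $0$ on the other meridians. The pair $(\lambda,\lambda')$ defines a connected branched $(\Z_2\times\Z_2)$-cover $\tilde X\to\X$.

The element $(0,1)$ acts freely, with quotient $X$. The element $(1,1)$ is a lift of $\iota$, and its fixed set is the preimage of $F'$. It reverses the class of the pulled-back symplectic form. Theorem \ref{thm:main}(3) for $\tilde X$ gives $2n(F')=0$.
\end{proof}

The next lemma combines the blow-up argument of Fintushel and Stern \cite{FS} with the equality case of Theorem \ref{thm:taubes}. It does not involve $\iota$.

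\begin{Lemma}\label{lem:sphere}
Let $\Sigma\subset X$ be a smoothly embedded sphere such that $\Sigma\cdot\Sigma\geq0$ and $[\omega]\cdot\Sigma=K\cdot\Sigma=0$. Then $[\Sigma]=0$ in $H_2(X;\Z)$.
\end{Lemma}

\begin{proof}
First let $\Sigma\cdot\Sigma=0$. Blow up $X$ symplectically away from $\Sigma$, and let $E$ be the exceptional class. We keep the notation $\omega$ on the blow-up. Both $E$ and $E'=E+[\Sigma]$ are represented by embedded spheres of square $-1$.

A sphere of square $-1$ in a class $e$ splits off a summand $\overline{\C P}{}^2$. Complex conjugation on this summand gives a diffeomorphism which acts on $\Spinc$ structures by
\[
\s\longmapsto\s+\langle c_1(\s),e\rangle e .
\]
It preserves Taubes' chamber if $b_+=1$. The diffeomorphism for $E'$ takes $\s_\omega$ to $\s_\omega+E'$. The one for $E$ takes this to $\s_\omega+E'-E=\s_\omega+[\Sigma]$. Hence $\SW(\s_\omega+[\Sigma])=\pm1$. Since $[\omega]\cdot\Sigma=0$, Theorem \ref{thm:taubes} gives $[\Sigma]=0$.

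In general $\Sigma\cdot\Sigma=2k$ is even, because $K$ is characteristic. If $k>0$, perform $2k$ blow-ups of the same size. The class $[\Sigma]+E_1-E_2+\dots-E_{2k}$ is nonzero and is represented by a sphere of square zero. It pairs trivially with the symplectic class and with the canonical class. This contradicts the first case.
\end{proof}

\begin{Proposition}\label{prop:nonpos}
Let $C$ be a component of $F$. If $C$ is orientable, or if $b_+(X)=1$ and $H_1(X;\Z)=0$, then $n(C)\leq0$.
\end{Proposition}

\begin{proof}
Let $C$ be orientable. Its homology class is invariant, so $[\omega]\cdot C=K\cdot C=0$, and $C\cdot C$ is even.

Suppose that $C$ has positive genus. If $C\cdot C\leq0$, the assertion is clear. If $C\cdot C>0$, then $[C]$ and $[\omega]$ span a positive plane, so $b_+(X)\geq2$. The adjunction inequality \cite{KM1,MST} then gives $C\cdot C\leq-\chi(C)$.

Suppose that $C$ is a sphere and $n(C)>0$. Then $C\cdot C\geq0$, so $[C]=0$ by Lemma \ref{lem:sphere}. Lemma \ref{lem:cover} gives $n(C)=0$, which is a contradiction.

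Finally, let $C$ be nonorientable of genus $h=2-\chi(C)$, and suppose that $b_+(X)=1$ and $H_1(X;\Z)=0$. Then $\X$ is negative definite. Since $\iota$ has a fixed point, $\pi_1(X)\to\pi_1(\X)$ is surjective, and so $H_1(\X;\Z)=0$. By Lemma \ref{lem:cover} we may assume that $[C]\neq0$ in $H_2(\X;\Z_2)$.

We use a theorem of Levine, Ruberman and Strle \cite{LRS}. In a closed positive definite $4$-manifold with $H_1=0$, a smooth connected nonorientable surface of genus $h$ has normal Euler number at least $l-2h$, where $l$ is the least square of an integral lift of its mod $2$ class. Apply this to $C$ in $\X$ with the orientation reversed. There the normal Euler number is $-2\,C\cdot C$, and $l>0$. We obtain
\[
4n(C)=4-2h+2\,C\cdot C\leq4-l<4 .
\]
Since $n(C)$ is an integer, $n(C)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By Theorem \ref{thm:main}, the sum of the numbers $n(C)$ is zero. Each of them therefore vanishes. This is clear in case (b), and it follows from Proposition \ref{prop:nonpos} in cases (a) and (c).

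Choose a real structure $I$ on $\s_\omega$. By Lemma \ref{lem:section}, there is an $I$-invariant unit spinor $\Phi$. The isomorphism $v\mapsto\rho(v)\Phi$ from $TX$ to $W^-$ defines an almost complex structure $J$ whose canonical $\Spinc$ structure is $\s_\omega$. This isomorphism takes $\iota_*$ to the anti-linear map $I$, so $\iota_*J=-J\iota_*$.
\end{proof}

\begin{Remark}
Let $\iota$ be free, let $\ell_\R$ be the real line bundle of the cover, and let $\hat K$ be the quotient of the canonical bundle of $J$. Then $\Lambda^+(\X)=\ell_\R\oplus\hat K$, and hence $w_2(\X)=w_2(\hat K)+w_1(\ell_\R)^2$. Thus the first hypothesis of \cite[Theorem 1.1]{N3} holds automatically. The proof above applies to any real structure on $\s_\omega$, in particular to one with nonzero invariant.
\end{Remark}

\section{Applications and Examples}\label{sec:examples}

\subsection{Manifolds with $b_1=0$}
For a real algebraic surface with $b_1=0$, the quotient has $b_+=p_g$, and the real locus satisfies the Comessatti inequality. The corresponding statements hold for smooth involutions.

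\begin{Corollary}\label{cor:b1}
Let $(X,\omega)$ be closed with $b_1(X)=0$, and suppose that $\iota^*[\omega]=-[\omega]$. Then
\[
b_+(X/\iota)=\tfrac12(b_+(X)-1),\qquad|\chi(F)-1|\leq b_-(X).
\]
Suppose moreover that $b_+(X)>1$, and let $\hs$ be a real structure on $\s$ whose mod $2$ invariant, in any dimension, is nonzero. Then $d(\hs)=0$ and $|c_1(\s)\cdot[\omega]|\leq K\cdot[\omega]$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:trace}, $\tr(\iota^*|H^+)=-1$. This is the first formula. The Lefschetz formula then reads $\chi(F)=1+\tr(\iota^*|H^-)$, which gives the inequality.

By Proposition \ref{prop:dim}, $d(\s)=2d(\hs)$. For $b_1=0$ and $d(\s)\geq0$, Baraglia's formula \cite[Theorem 1.7]{Bar} states that $\SW(\s)$ is congruent mod $2$ to the real invariant multiplied by $\binom{2b_+(X/\iota)}{b_+(X)-1}$. We have just shown that this coefficient is $1$. So $\SW(\s)$ is odd, and Taubes' results \cite{T2,T3} give $d(\s)=0$ and the stated bound.
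\end{proof}

The last assertion extends the mod $2$ form of \cite[Theorem 1.4]{N3} to all such involutions when $b_1=0$.

\subsection{Surfaces of general type}
Let $X$ be a minimal complex surface of general type. Every orientation-preserving diffeomorphism preserves $K\in H^2(X;\R)$ up to sign \cite{Bru,FM}, and $K$ is represented by a symplectic form \cite{Cat}. This gives the following.

\begin{Corollary}
Every orientation-preserving smooth involution of $X$ either fixes $K\in H^2(X;\R)$ or satisfies the conclusions of Theorem \ref{thm:main}. In particular, it fixes $K$ if it has an isolated fixed point or if $F\cdot F\neq-\chi(F)$.
\end{Corollary}

\subsection{Double branched covers}

\begin{Corollary}
Suppose that a closed symplectic $4$-manifold $X$ is a double cover of a rational homology $4$-sphere, branched along a smooth surface which may be disconnected or nonorientable. Then $\chi(X)+\sign(X)=4$.
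\end{Corollary}

\begin{proof}
The covering involution acts as $-1$ on $H^1(X;\R)$ and on $H^2(X;\R)$, so it reverses $[\omega]$. By Theorem \ref{thm:main} and \eqref{eq:trace}, $1+b_1-b_+=0$. Hence $\chi+\sign=2(1-b_1+b_+)=4$.
\end{proof}

\subsection{Exact fillings}
If $\omega$ is exact, as it is on a Stein domain, the cohomological hypothesis is empty.

\begin{Corollary}
Let $(X,\omega)$ be a filling of $(Y,\xi)$ with $\omega$ exact, and let $\tau$ be an anti-contact involution of $Y$. Then every smooth involution of $X$ which extends $\tau$ satisfies the conclusions of Theorem \ref{thm:main}. If $X$ is an integral homology ball and such an extension exists, then the fixed set of $\tau$ is a Legendrian knot with Thurston--Bennequin invariant $-1$.
\end{Corollary}

\begin{proof}
Only the last assertion needs an argument. By Smith theory, the fixed set in $X$ is $\Z_2$-acyclic. It is not a point, so it is a disk $F$. In a homology ball, $F\cdot F$ is the Thurston--Bennequin invariant of $\partial F$, and it equals $-\chi(F)=-1$.
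\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The role of the symplectic form}
The conclusions of Theorem \ref{thm:main} use only that a Seiberg--Witten invariant is odd. This is not enough for Theorem \ref{thm:ac}, as the following example shows.

Consider the involution $(z,w_1,w_2)\mapsto(z,-w_1,w_2)$ of $S^1\times S^3$. Equivariant surgery on the circle $\{(w^2,w,0)\}$ gives a rational homology sphere $Q$ with an invariant spin structure. Its fixed set consists of a torus and a sphere of square zero. Form the equivariant connected sum of $Q$, at a point of the torus, with a real $K3$ surface having real points. The spin structure of the sum has Seiberg--Witten invariant $\pm1$ by \cite{KMT}, so $n(F)=0$. However, the fixed sphere has $n=1$, and the involution reverses no almost complex structure.

\subsection{Problems}
Our arguments leave two questions open.
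\begin{itemize}
\item Does Theorem \ref{thm:ac} hold without the conditions (a)--(c)? By Proposition \ref{prop:nonpos} and Lemma \ref{lem:cover}, a counterexample must have a nonorientable fixed component $C$ with $C\cdot C>-\chi(C)$ and $[C]\neq0$ in $H_2(X/\iota;\Z_2)$.
\item Theorem \ref{thm:main} shows that an odd number of real structures on $\s_\omega$ have nonzero invariant. Is this number always $1$? It is $1$ if $\mathcal R(\s_\omega)$ has at most two elements. It is also $1$ if $X$ is closed and $\iota^*\omega=-\omega$, in Taubes' chamber, by the uniqueness of Taubes' solution.
\end{itemize}

\end{document}
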